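\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\smallskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\Box$\par\smallskip}

\begin{document}

\title{A Greedy Sparsifier for Fully Dynamic Matching in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bernstein and Stein that a $(3/2+\eps)$-approximate matching in a fully dynamic bipartite graph can be maintained \emph{deterministically} in \emph{worst-case} update time $O(m^{1/4}\eps^{-2.5})$. Earlier proofs maintain an edge degree constrained subgraph and repair it along alternating paths. We use instead a subgraph built by $O(1/\eps)$ greedy passes that only add edges. One counting argument shows that this subgraph contains a large matching and continues to do so after many updates, so it is enough to recompute it in the background. The only results we quote are K\H{o}nig's theorem and the Hopcroft--Karp algorithm.
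\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the \emph{fully dynamic} matching problem, edges enter and leave a graph one at a time, and after each update we must hold a matching of the current graph. The matching is $c$-approximate if a maximum matching is at most $c$ times as large. We consider bipartite graphs, and deterministic algorithms whose time bound holds for every single update. Throughout, $n$ is the number of vertices and $m$ is the number of edges.

\subsection{Previous Work}
\label{sec:previous}

Neiman and Solomon \cite{NS13} maintain a $3/2$-approximation in update time $O(\sqrt m)$. Gupta and Peng \cite{GP13} maintain a $(1+\eps)$-approximation in time $O(\sqrt m\,\eps^{-2})$ by periodically rerunning a static algorithm. Bernstein and Stein \cite{BS15} obtained a $(3/2+\eps)$-approximation for bipartite graphs in time $O(m^{1/4}\eps^{-2.5})$, and later extended it to general graphs with an amortized bound \cite{BS16}. Their tool is the \emph{edge degree constrained subgraph} (EDCS). This is a subgraph $H$ in which the sum $d_H(u)+d_H(v)$ is at most $\beta$ for each edge of $H$, and at least $(1-\lambda)\beta$ for each edge left out.

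The simplest proof of their theorem that we know combines two later papers. Assadi and Bernstein \cite{AB19} shortened the proof that an EDCS contains a large matching. Grandoni, Schwiegelshohn, Solomon and Uzrad \cite{GSSU22} simplified its maintenance, and obtained worst-case time $O(m^{1/4}\eps^{-2.5}+\eps^{-6})$ in general graphs. Their algorithm first bounds the degrees with a sparsifier of Solomon \cite{Sol18}. After each update it restores the EDCS constraints along alternating paths. To find these paths quickly, vertices keep estimates of their neighbors' degrees, which are refreshed a few at a time and whose errors must be controlled. Finally, the algorithm of Gupta and Peng is run on the EDCS.

Two other papers rebuild their sparsifier periodically, as we will. Kiss \cite{Kiss22} rebuilds a ``damaged'' EDCS. He removes the resulting additive error by vertex sparsification with expanders, and reaches a worst-case bound through a reduction from batch-dynamic algorithms, at the cost of an $n^{o(1)}$ factor. Behnezhad and Khanna \cite{BK22} rebuild the layers of a hierarchical EDCS. Their algorithm is randomized, assumes an oblivious adversary, and loses polylogarithmic factors.

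\subsection{Results}
\label{sec:results}

We prove the main theorem of \cite{BS15} in full.

\begin{theorem}
\label{thm:main}
Let $0<\eps<2/3$. There is a deterministic algorithm that maintains a $(3/2+\eps)$-approximate matching of a bipartite graph under edge insertions and deletions in worst-case update time $O(m^{1/4}\eps^{-2.5})$, where $m$ is the current number of edges.
\end{theorem}

The same algorithm also satisfies the bound $O(m^{1/4}\eps^{-2.25}+\eps^{-3})$, which is smaller when $m\gg\eps^{-2}$. Like \cite{BS15}, and unlike \cite{GSSU22}, we treat only bipartite graphs. We do not revisit the result of \cite{BS15} on graphs of small arboricity, which was superseded by Peleg and Solomon \cite{PS16}.

\subsection{Techniques}
\label{sec:techniques}

The two constraints of an EDCS work against each other: adding an edge to satisfy one may force the removal of another edge to satisfy the other. We drop the upper constraint and control instead the \emph{order} in which edges are added. Starting from the empty graph, we keep adding an edge whose degree sum is approximately the smallest, until every remaining sum is at least $\beta$. If this rule takes $(u,w)$ and leaves out $(u,v)$, then at that moment the degree of $w$ was not much larger than that of $v$. This observation alone gives the ratio $3/2$.

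The same count shows that a deleted edge costs only $O(1/\beta)$ in the guarantee, while inserted edges can simply be appended. Suppose that the maximum matching has size $\mu$ and that degrees are at most $\Delta$, and treat $\eps$ as a constant. Then the subgraph takes time $O(\Delta\mu)$ to build and stays good for about $\beta\mu$ updates. A matching inside it takes time $O(\beta\mu)$ to find and stays good for about $\mu$ updates. Recomputing both in the background costs $O(\Delta/\beta+\beta)$ per update, which is $O(m^{1/4})$ for $\beta\approx\sqrt\Delta$ and $\Delta\approx\sqrt m$. Nothing is ever repaired, so the alternating paths and the degree estimates of \cite{BS15,GSSU22} disappear.

As far as we know, the greedy rule and its analysis are new. The other ideas are borrowed. Degree sums, and the comparison of a cover of the sparsifier with the optimal edges that it misses, come from \cite{BS15,AB19}. That an EDCS tolerates insertions and deletions was shown in \cite{AB19} and exploited dynamically in \cite{Kiss22}. The hierarchical EDCS \cite{BK22} also grows in layers, but its layers share one threshold and its guarantee falls below $2/3$, whereas our thresholds rise. Background recomputation is classical \cite{Ove83} and was applied to matchings in \cite{GP13}. Lemma~\ref{lem:trim} is a bipartite variant of the sparsifier of \cite{Sol18}, used as in \cite{GSSU22}.

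\section{Preliminaries}
\label{sec:preliminaries}

All graphs are simple and bipartite, on a fixed vertex set $L\cup R$. We identify a graph $G$ with its set of edges, and write $\mu(G)$ for the size of its maximum matching. A dynamic graph starts empty, and an edge that is deleted and inserted again counts as a new edge. A deletion comes with a pointer to its edge; otherwise a balanced search tree finds the edge in time $O(\log m)$, which is within our bounds. The output is a pointer to an explicitly stored matching, and we do not bound how many of its edges change in one update.

We use two classical results.
\begin{itemize}
\item \emph{K\H{o}nig's theorem} \cite{Kon31}: a minimum vertex cover of $G$ has $\mu(G)$ vertices. In particular, if all degrees are at most $\Delta$, then $|G|\le\Delta\mu(G)$.
\item \emph{Hopcroft--Karp} \cite{HK73}: for any integer $k\ge1$, the first $k$ phases of their deterministic algorithm find a matching of size at least $(1-1/k)\mu(G)$ in time $O(k(|G|+1))$.
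\end{itemize}
Static routines receive a list of edges and clear their vertex-indexed arrays after use, so isolated vertices cost them nothing.

\begin{lemma}
\label{lem:trim}
Let $G$ be a dynamic graph that never has more than $m$ edges, let $k\ge1$, and put $\Delta=\lceil\sqrt{km}\,\rceil$. With $O(1)$ time and at most four edge changes per update, we can maintain a subgraph $G'$ of maximum degree at most $\Delta$ such that $\mu(G')\ge(1-2/k)\mu(G)$.
\end{lemma}

\begin{proof}
Let each vertex of $L$ keep $\Delta$ of its edges, or all of them if it has fewer, and let $K$ be the graph of kept edges. When a kept edge is deleted, its endpoint in $L$ replaces it by a spare edge if there is one. So an update takes $O(1)$ time and changes at most two edges of $K$.

Let $C$ be a minimum vertex cover of $K$, and let $X$ be the set of vertices of $L\sm C$ whose degree in $G$ exceeds $\Delta$. Then $C\cup X$ covers $G$. If $X$ is not empty, then the $\Delta$ kept edges of one of its vertices all end in $C$, so $|C|\ge\Delta$ and $|X|\le m/\Delta\le\Delta/k\le|C|/k$. In either case $\mu(G)\le(1+1/k)\mu(K)$. To obtain $G'$, apply the same construction to $K$ with $R$ in place of $L$.
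\end{proof}

\section{The Framework}
\label{sec:framework}

Our sparsifier has two positive integer parameters: the number of passes $k$ and the step $b$. We write $\beta=kb$.

\begin{definition}
\label{dfn:greedy}
A \emph{greedy subgraph} $H$ of a graph $A$ is built as follows. Start with $H=\emptyset$. For $i=1,\dots,k$, make one pass over the edges of $A\sm H$, in any order, and add $(u,v)$ to $H$ if at that moment
\[
d_H(u)+d_H(v)<ib .
\]
\end{definition}

The construction takes time $O(k(|A|+1))$, and all degrees in $H$ are at most $\beta$.

\paragraph{Algorithm Outline:}
We bound the degrees by Lemma~\ref{lem:trim}, and run two background processes on the resulting graph. The first repeatedly copies the graph and builds a greedy subgraph of the copy. The second repeatedly runs Hopcroft--Karp on the latest greedy subgraph together with the edges inserted since. We output the surviving edges of the latest matching.

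\medskip
The analysis consists of two statements, proved in Sections~\ref{sec:matching} and~\ref{sec:maintain}. In the first, think of $A$ as an old copy of the current graph $G$.

\begin{theorem}
\label{thm:match}
Let $H$ be a greedy subgraph of $A$ with $k\ge4$. Let $G$ be any graph, and let $S=(H\cap G)\cup(G\sm A)$. Then
\[
\Bigl(1-\frac4k\Bigr)\mu(G)\ \le\ \frac32\,\mu(S)+\frac{4\,|A\sm G|}{\beta}.
\]
\end{theorem}

\begin{theorem}
\label{thm:degree}
Let $k\ge12$ be an integer, and let $G$ be a dynamic graph whose degrees never exceed $\Delta\ge1$. A matching of size at least $\frac23(1-12/k)\mu(G)$ can be maintained deterministically in worst-case update time $O(k^2\sqrt\Delta+k^3)$.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $k=\lceil42/\eps\rceil$, and suppose first that $m$ is a known upper bound on the number of edges. If $m\ge k^2$, apply Theorem~\ref{thm:degree} to the subgraph $G'$ of Lemma~\ref{lem:trim}. The matching has size at least
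\[
\tfrac23(1-14/k)\mu(G)\ \ge\ \tfrac23(1-\eps/3)\mu(G)\ \ge\ \mu(G)/(3/2+\eps),
\]
and the update time is $O(m^{1/4}k^{2.25}+k^3)=O(m^{1/4}k^{2.5})$. If $m<k^2$, run Hopcroft--Karp after every update. This takes time $O(km)$, and $km\le\min\{m^{1/4}k^{2.5},k^3\}$.

Now let $m$ be the current number of edges. We use a form of the standard doubling trick. Store the edges in an array, filling the hole left by a deletion with the last entry. For each of the $O(\log n)$ relevant values of $j$, keep a copy of the above algorithm with bound $2^j$, whose graph consists of the first
\[
\max\bigl\{0,\ \min\{m,\ 3m-2^j,\ 2^{j+1}-m\}\bigr\}
\]
entries. This number is at most $2^j$, and it is zero unless $2^j/3<m<2^{j+1}$. An update changes it by at most three and overwrites at most one entry. Hence only $O(1)$ copies are affected, each has $2^j=O(m+1)$, and each receives $O(1)$ edge changes, which we perform with deletions first. The copy with $2^{j-1}<m\le2^j$ holds the whole graph, and we output its matching.
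\end{proofof}

\section{A Greedy Subgraph Contains an Approximate Matching}
\label{sec:matching}

Consider an edge $(u,v)\in A\sm H$. It was rejected in the last pass, so at least $\beta$ edges of $H$ touch $u$ or $v$. We say that $(u,v)$ \emph{claims} the first $\beta$ of them to be added. A claimed edge has exactly one endpoint $w\notin\{u,v\}$, which we call the \emph{far end} of the claim. The \emph{height} of the claim is the value of $d_H(w)$ just after the claimed edge was added.

\begin{lemma}
\label{lem:height}
The heights of the $\beta$ claims of an edge $(u,v)\in A\sm H$ sum to at most $\beta^2/4+b\beta$.
\end{lemma}

\begin{proof}
Suppose that the claimed edge $(u,w)$ is added in pass $i$. Just before it is added, we have
\[
d_H(u)+d_H(w)<ib\qquad\text{and}\qquad d_H(u)+d_H(v)\ge(i-1)b .
\]
The second inequality is trivial for $i=1$, and otherwise holds because $(u,v)$ was rejected in pass $i-1$ and degrees never decrease. Subtracting gives $d_H(w)+1\le d_H(v)+b$. So the height of a claimed edge at $u$ is at most $b$ plus the number of claimed edges at $v$ that were added before it. The same holds with $u$ and $v$ exchanged.

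Say that $p$ claimed edges touch $u$ and $\beta-p$ touch $v$. When we add up these bounds, each pair consisting of a claimed edge at $u$ and a claimed edge at $v$ is counted once, by the later of the two. The sum is therefore at most $p(\beta-p)+b\beta\le\beta^2/4+b\beta$.
\end{proof}

Heights are thus small on average. On the other hand, claims with the same far end have different heights, so there must be many far ends.

\begin{proofof}{Theorem~\ref{thm:match}}
Let $C$ be a minimum vertex cover of $S$, so that $|C|=\mu(S)$. Fix a maximum matching of $G$, and let $N$ be the set of its edges with no endpoint in $C$. Then $\mu(G)\le|C|+|N|$, and $N\subseteq G\sm S\subseteq A\sm H$.

Give a claim of height $h$ the value $\beta/2-h$. By Lemma~\ref{lem:height}, the claims of the edges of $N$ have total value at least
\[
|N|\Bigl(\frac{\beta^2}{2}-\frac{\beta^2}{4}-b\beta\Bigr)=|N|\,\frac{\beta^2}{4}\Bigl(1-\frac4k\Bigr).
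\]
We now bound this total from above. Since $N$ is a matching, a claim is determined by the claimed edge and its far end.
\begin{itemize}
\item An edge of $A\sm G$ is claimed at most twice, each time with value at most $\beta/2$. These claims contribute at most $\beta|A\sm G|$.
\item Every other claimed edge lies in $H\cap G\subseteq S$, so it is covered by $C$. The edges of $N$ avoid $C$, so the far end is in $C$. The claims with a given far end have distinct positive integer heights, and hence total value at most $\sum_{h\ge1}\max\{0,\beta/2-h\}\le\beta^2/8$. These claims contribute at most $|C|\beta^2/8$.
\end{itemize}
Comparing the two bounds gives $(1-4/k)|N|\le|C|/2+4|A\sm G|/\beta$. The theorem follows from $\mu(G)\le|C|+|N|$.
\end{proofof}

\section{Maintaining the Matching}
\label{sec:maintain}

Let $G_t$ be the graph after update $t$. A \emph{background process of speed $r$} runs a sequence of jobs. At each time $t=0,1,2,\dots$ it performs up to $r$ steps of its current job, and if that job finishes, the next one starts at time $t+1$. The following lemma says that the latest result is never very old. We use it once with $\phi(G)=|G|$ and once with $\phi(G)=\mu(G)$. The process does not need to know the value of $\phi$.

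\begin{lemma}
\label{lem:background}
Let $\phi(G)$ be a nonnegative integer that is $0$ for the empty graph and changes by at most one per update. Let $c,q\ge1$, and suppose that a job started at time $s$ takes $O(c(\phi(G_s)+1))$ steps. Then for some speed $O(cq)$, at every time $t$ the last finished job was started at a time $s$ with $t-s\le\phi(G_t)/q$.
\end{lemma}

\begin{proof}
If the speed is a large enough multiple of $cq$, then a job started at time $s$ finishes by time $s+\phi(G_s)/(4q)$. In particular, the first job finishes at time $0$.

Let the last finished job run from time $s$ to time $f\le t$, and put $a=t-s$. Between times $s$ and $t$ we have $\phi\le\phi(G_t)+a$, so $f-s\le(\phi(G_t)+a)/(4q)$. The same bound holds for $t-f$: either $t=f$, or the job started at time $f+1$ finishes no earlier than time $t+1$. Adding the two bounds gives $a\le\phi(G_t)/(2q)+a/2$.
\end{proof}

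\begin{proofof}{Theorem~\ref{thm:degree}}
Let $b=\lceil\sqrt\Delta/k\rceil$, so that $\sqrt\Delta\le\beta\le\sqrt\Delta+k$. We keep a linked list of the current edges, a log of the updates, and two buffers, \emph{output} and \emph{spare}. Each buffer holds a matching of the current graph, as a linked list with a pointer from each matched vertex to its edge. An inserted edge goes to the front of the edge list. A deleted edge is stamped with its deletion time and removed from the edge list and from both buffers. After this $O(1)$ work, we advance the following two processes, in order.

\paragraph{The first process.}
A job started at time $s$ walks the edge list from the front and copies the edges it meets into a set $A$. (If the edge it is about to read is deleted, it moves to the next one.) It then builds a greedy subgraph $H$ of $A$ and publishes the pair $(H,s)$, which is never modified afterwards. The job takes $O(k(|G_s|+1))$ steps. We apply Lemma~\ref{lem:background} with $\phi(G)=|G|$, $c=k$ and $q=k\beta$. At speed $O(k^2\beta)$, the latest pair at time $t$ satisfies
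\begin{equation}
\label{eqn:age}
t-s\ \le\ \frac{|G_t|}{k\beta}\ \le\ \frac{\Delta\,\mu(G_t)}{k\beta}\ \le\ \frac{\beta\,\mu(G_t)}{k}.
\end{equation}
The set $A$ is a subset of $G_s$ that contains $G_s\cap G_t$. Hence $|A\sm G_t|\le t-s$, and $G_t\sm A$ consists of the edges of $G_t$ inserted after time $s$. By Theorem~\ref{thm:match} and~(\ref{eqn:age}), the graph $S_t=(H\cap G_t)\cup(G_t\sm A)$ satisfies
\begin{equation}
\label{eqn:sparse}
\mu(S_t)\ \ge\ \tfrac23(1-8/k)\,\mu(G_t).
\end{equation}

\paragraph{The second process.}
A job started at time $t$ takes the latest pair $(H,s)$. It lists $S_t$ by reading $H$ and the log entries $s+1,\dots,t$, and discarding the edges deleted by time $t$. It runs Hopcroft--Karp on $S_t$ to obtain a matching $M$. It then empties the spare buffer, writes into it the edges of $M$ that are still present, and exchanges the names of the two buffers.

Degrees in $H$ are at most $\beta$, so $|H|\le|H\cap G_t|+|A\sm G_t|\le\beta\mu(G_t)+(t-s)$. By~(\ref{eqn:age}), the job reads only $O(\beta\mu(G_t))$ entries. The spare buffer has at most $\mu(G_t)$ edges. So the job takes $O(k\beta(\mu(G_t)+1))$ steps, and we apply Lemma~\ref{lem:background} with $\phi=\mu$, $c=k\beta$ and $q=k$. The speed is again $O(k^2\beta)$.

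\paragraph{The guarantee.}
Consider any time $t'$, and write $\mu=\mu(G_{t'})$. The output buffer holds $M\cap G_{t'}$, where $M$ was computed by a job started at a time $t$ with $t'-t\le\mu/k$. Thus $\mu(G_t)\ge(1-1/k)\mu$, and at most $\mu/k$ edges of $M$ have been deleted. Since $|M|\ge(1-1/k)\mu(S_t)$, inequality~(\ref{eqn:sparse}) gives
\[
|M\cap G_{t'}|\ \ge\ \frac23\Bigl(1-\frac1k\Bigr)^2\Bigl(1-\frac8k\Bigr)\mu-\frac{\mu}{k}\ \ge\ \frac23\Bigl(1-\frac{12}{k}\Bigr)\mu .
\]
Every update takes time $O(k^2\beta)=O(k^2\sqrt\Delta+k^3)$.
\end{proofof}

\section{Conclusion}
\label{sec:conclusion}

The bound of Bernstein and Stein does not require maintaining an EDCS. A subgraph built by insertions alone gives the same ratio, and it degrades slowly enough to be recomputed from scratch. Our count relies on K\H{o}nig's theorem. For the EDCS, the passage to non-bipartite graphs can be made by a random bipartition \cite{AB19} or through the Gallai--Edmonds decomposition \cite{Beh21}. We leave open whether the greedy subgraph has an analysis in general graphs as short as the one in Section~\ref{sec:matching}.

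\end{document}
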